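# Biased walks on iterated traces: a short proof of the speed theorems, and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Croydon and Holmes studied a sequence of biased random walks, each moving on the trace of the previous one. We give short proofs of their law of large numbers, their zero-speed criterion, and their sharp phase transition on the first trace. The tools are the ergodic theorem and two elementary resistance bounds. The same proofs give a velocity on the limiting graph, and zero speed at every critical bias but one. Their positive-speed criterion is stated for all later traces as well. We show that it is false on the second trace, and prove it under either of two additional hypotheses.

## 1. Introduction

### The model

Let $d\ge2$ and $U=\{\pm e_1,\dots,\pm e_d\}$. For $i\in\{0,1,\dots\}\cup\{\infty\}$, let $p_i$ be a strictly positive probability vector on $U$. A *$p$-walk* on a connected subgraph $G$ of $\mathbb Z^d$ moves from $x$ along an edge $\{x,x+v\}$ of $G$ with probability proportional to $p(v)$.

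Let $S=X^0$ be a $p_0$-walk on $\mathbb Z^d$. Recursively, let $G_i$ be the graph of edges crossed by $X^{i-1}$. Given the earlier walks, let $X^i$ be a $p_i$-walk on $G_i$. Finally, let $X^\infty$ be a $p_\infty$-walk on $G_\infty=\bigcap_iG_i$. All walks start at $0$.

Put $\delta=\mathbb ES_1$, and define $\lambda_i\in\mathbb R^d$ by
$$e^{\lambda_i\cdot v}=p_i(v)/p_i(-v),\qquad v\in U.$$
As in [5, Condition 1], we assume throughout that
$$\lambda_i\cdot\delta>0\qquad(1\le i\le\infty),$$
and we choose coordinates so that $\delta_1>0$.

Let $\beta_i=e^{|\lambda_i|}$. The function $\varphi_i(t)=\mathbb E e^{-t\lambda_i\cdot S_1/|\lambda_i|}$ is strictly convex, has $\varphi_i(0)=1$ and $\varphi_i'(0)<0$, and tends to infinity. So $\varphi_i(t)=1$ has a unique positive root, denoted $\log\alpha_i$. Set
$$\rho_i=\mathbb Ee^{-\lambda_i\cdot S_1}=\varphi_i(\log\beta_i).$$
Then $\rho_i-1$ has the same sign as $\beta_i-\alpha_i$.

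### Previous results

Croydon and Holmes [5] state the following. Statements and numbering refer to their January 2019 arXiv version.

* **Theorem 1.** Every $X^i$, $i\le\infty$, is transient in each direction $\ell$ with $\ell\cdot\delta>0$. For finite $i$, almost surely $X^i_t/t\to\kappa_i\delta$ for a constant $\kappa_i\ge0$.
* **Theorem 2(a).** For finite $i\ge1$, if $\beta_i<\alpha_i$ then $\kappa_i>0$.
* **Theorem 2(b).** For finite $i\ge1$, if $\beta_i>\alpha_i$ then $\kappa_i=0$.

The survey [4, Theorem 3.2] presents the case $i=1$ as the main result. I know of no other proof of these statements. The velocity for $i=\infty$ and the critical case $\beta_i=\alpha_i$ are Open Problems 1 and 2 of [5]. Their third theorem concerns the shape of $G_\infty$ and is not discussed here.

### Results of this paper

**Theorem A.** Let $1\le i\le\infty$. Almost surely, $X_t^i\cdot\ell\to\infty$ for every $\ell$ with $\ell\cdot\delta>0$. There is a constant $\kappa_i\in[0,\infty)$ such that $X^i_t/t\to\kappa_i\delta$ almost surely.

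**Theorem B.**

(a) If $\beta_1<\alpha_1$, then $\kappa_1\ge(1-\rho_1)\min_v p_1(v)>0$.

(b) Let $1\le i\le\infty$. If $\beta_i>\alpha_i$, then $\kappa_i=0$. The same holds if $\beta_i=\alpha_i$ and $\lambda_i\ne\lambda_0$.

The case $i=0$ is the strong law of large numbers. Theorems A and B therefore recover all the statements above except Theorem 2(a) for $i\ge2$. **That remaining statement cannot be proved, because it is false.**

**Theorem C.** There is an example in $d=2$ with $\beta_2=96$, $\alpha_2=97$ and $\kappa_2=0$.

It becomes true under an additional hypothesis.

**Theorem D.** There is $\eta>0$, depending only on $p_0$, such that $\beta_i<\alpha_i$ implies $\kappa_i>0$ in each of these cases:

(i) $i\le\infty$ and $|\lambda_i|<\eta$;

(ii) $i<\infty$ and, for each $1\le j<i$, we have $\lambda_j=s_j\lambda_i$ with $s_j\ge1$.

In particular, the transition is at $\alpha_i$ whenever $p_1=\dots=p_i$.

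The new results are Theorems C and D, the velocity statements for $i=\infty$, and the critical case of B(b). We do not settle the critical point $\lambda_i=\lambda_0$, or find an exact criterion for general $i\ge2$.

### What is simpler

The proofs of Theorems A and B are contained in Sections 2–4. They use no result of [5].

| Statement | Proof in [5] | Proof here |
|---|---|---|
| Velocity | Joint regeneration structure for $i+1$ walks, and the renewal theorem | A pathwise identity and Birkhoff's theorem |
| Positive speed | Lundberg's inequality, first-passage tails and Hölder estimates | A geometric series |
| Zero speed | A trap built from three cylinders and eight events, and sample-path large deviations | A comparison of step weights |

Several ingredients are borrowed. The transience argument is that of [5], where exponential tilting also appears. Stacks of arrows go back to Diaconis and Fulton [6]. Axelson-Fisk and Häggström [1] obtained a speed by coupling walks from different starting points and applying the ergodic theorem; see also [2]. Stationary cut times are used in [3]. The condition $\rho_1<1$ is the analogue of Solomon's criterion [8].

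## 2. Preliminaries

### Networks

Fix $i\ge1$ and write $p=p_i$, $\lambda=\lambda_i$, $\varepsilon=\min_vp(v)$. Give the edge $\{x,x+v\}$ the conductance $p(v)e^{\lambda\cdot x}$. By the definition of $\lambda$, this is the same from either endpoint. On an infinite connected subgraph $G$, the $p$-walk is the walk associated with these conductances. The total conductance $\pi(x)$ at a vertex satisfies
$$\varepsilon e^{\lambda\cdot x}\le\pi(x)\le e^{\lambda\cdot x}.$$

Let $g(x,y)$ be the expected number of visits to $y$ starting from $x$. Let $R(x)$ be the effective resistance from $x$ to infinity. A *ray* is an infinite self-avoiding path. We use these textbook facts [7, Chapter 2].

* **(N1)** We have $g(y,x)\le g(x,x)=\pi(x)R(x)$ and $\pi(x)g(x,y)=\pi(y)g(y,x)$. The walk is transient if and only if $R(x)<\infty$.
* **(N2)** (Rayleigh.) $R(x)$ is at most the total resistance of any ray $\Gamma$ in $G$ from $x$. Hence $R(x)\le\varepsilon^{-1}\sum_{z\in\Gamma}e^{-\lambda\cdot z}$.
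* **(N3)** (Nash-Williams.) $R(x)$ is at least the total resistance of any set of edges each of which separates $x$ from infinity.

### Cut times

Extend $S$ to all times $n\in\mathbb Z$ using independent steps, keeping $S_0=0$. Write $S[m,n]$ for the graph traced between times $m$ and $n$. Thus $G_1=S[0,\infty)$.

Call $n$ a *cut time* if
$$\{S_k:k<n\}\cap\{S_k:k\ge n\}=\emptyset .$$
If $n\ge1$ is a cut time, then $S[0,n]$ and $S[n,\infty)$ share only the vertex $S_n$. Moreover, the edge $\{S_{n-1},S_n\}$ separates $0$ from infinity in $G_1$.

For $u\in\mathbb R^d$, call $n$ a *$u$-time* if $u\cdot S_j<u\cdot S_n<u\cdot S_k$ for all $j<n<k$. Every $u$-time is a cut time.

**Lemma 1.** Consider any two-sided walk with i.i.d. steps in $U$ and $u\cdot\mathbb ES_1>0$. Then
$$\gamma_u:=\mathbb P(u\cdot S_k>0\text{ for all }k>0)>0.$$
Time $0$ is a $u$-time with probability $\gamma_u^2$. Almost surely the $u$-times are unbounded above and below.

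*Proof.* The sequence $(u\cdot S_n)_{n\ge0}$ tends to infinity, so it attains its minimum for a last time. If $\gamma_u=0$, each $n$ would have probability zero of being that time. Hence $\gamma_u>0$. The second claim holds because $(-S_{-k})_{k\ge0}$ is an independent copy of $(S_k)_{k\ge0}$. The third follows from Birkhoff's theorem. ∎

Let $K$ be the event that $0$ is a cut time, and let $\sigma$ be the first positive cut time. By Lemma 1, $\mathbb P(K)>0$ and $\sigma<\infty$ almost surely.

## 3. Proof of Theorem A

### Transience

Since $S_n/n\to\delta$, almost surely $\sum_{n\ge0}e^{-\lambda_i\cdot S_n}<\infty$ for every $i\ge1$. Every infinite connected subgraph of $G_1$ contains a ray, so by (N2) the $p_i$-walk on it is transient. By induction, for finite $i$ the graph $G_i$ is infinite and connected, and $X^i$ is transient.

For a cut time $n\ge1$, the finite graphs $G_i\cap S[0,n]$ are connected and contain $0$ and $S_n$. They decrease in $i$, so they are eventually constant. Thus $G_\infty$ is also infinite and connected, and $X^\infty$ is transient.

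If $\ell\cdot\delta>0$, each half-space $\{x:\ell\cdot x\le M\}$ contains only finitely many vertices of $G_1$. Hence $X^i_t\cdot\ell\to\infty$.

### Restarting at a cut time

We build all the walks from one i.i.d. sequence $\omega=(\omega_n)_{n\in\mathbb Z}$. The entry $\omega_n$ consists of the step $S_{n+1}-S_n$ and, for each $1\le i\le\infty$, an infinite stack of arrows with law $p_i$. All steps and arrows are independent.

A vertex of $G_1$ receives the stacks of $\omega_n$, where $n\ge0$ is the first nonnegative time at which $S$ visits it. To move from $x$, the walk $X^i$ removes arrows from the $i$th stack at $x$ until one points along an edge of $G_i$, and follows that arrow. This is rejection sampling. So, given $S$ and the earlier walks, $X^i$ is a $p_i$-walk on $G_i$.

Let $\theta$ be the shift of $\omega$. It is ergodic.

**Lemma 2.** Almost surely, for every cut time $n\ge0$ and every $1\le i\le\infty$, deleting from $X^i$ its steps along edges of $S[0,n]$ leaves the path $S_n+X^i\circ\theta^n$.

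*Proof.* Assume $n\ge1$, since $n=0$ is trivial. Suppose that
$$G_i\cap S[n,\infty)=S_n+G_i\circ\theta^n, \tag{1}$$
which is true for $i=1$.

No vertex of $S[n,\infty)$ is visited by $S$ before time $n$. These vertices therefore carry the same stacks in the original and shifted constructions. The walk $X^i$ first enters $S[n,\infty)$ at $S_n$, with these stacks untouched.

From then on, the two walks read the same arrows and make the same moves, with one exception. An arrow from $S_n$ to $S_{n-1}$ is discarded by the shifted walk, but sends $X^i$ on an excursion into the finite graph $S[0,n-1]$. By transience, this excursion ends at $S_n$. It uses no stack in $S[n,\infty)$.

This proves the claim for $i$. Taking traces gives (1) for $i+1$. Intersecting over finite $i$ gives (1), and hence the claim, for $i=\infty$. ∎

### The velocity

Fix $i$ and write $X=X^i$. Let $N_n$ be the total number of steps that $X$ ever takes along edges of $S[0,n]$. It is finite and increases to infinity with $n$.

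Apply Lemma 2 at successive cut times. For any cut times $0\le m<n$, we obtain
$$N_n-N_m=\sum_{k=m}^{n-1}(\mathbf 1_KN_\sigma)\circ\theta^k. \tag{2}$$

Let $A$ be the event that $K$ occurs and $X$ never returns to $0$. Given $S$ and $G_i$, the walk is transient, so $\mathbb P(A)>0$. List the times $n\ge0$ with $\theta^n\omega\in A$ as $n_1<n_2<\cdots$. They have positive density by Birkhoff's theorem, so $n_{k+1}/n_k\to1$.

Birkhoff's theorem also applies to nonnegative functions of infinite mean. So (2) gives
$$\frac{N_n}{n}\longrightarrow\mu:=\mathbb E[N_\sigma;K]\in[0,\infty]\quad\text{almost surely}, \tag{3}$$
first along $(n_k)$, and then along all $n$ by monotonicity.

Let $n=n_k$. By Lemma 2, once $X$ takes a step in $S[n,\infty)$, it never returns to $S_n$. Its $N_n$ steps in $S[0,n]$ therefore precede all its other steps. Consequently, if $N_{n_k}\le t<N_{n_{k+1}}$, then $X_t=S_{m(t)}$ for some $m(t)\in[n_k,n_{k+1}]$, and
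$$\frac{N_{n_k}}{n_{k+1}}\le\frac t{m(t)}\le\frac{N_{n_{k+1}}}{n_k}.$$
Thus $t/m(t)\to\mu$, while $X_t/m(t)\to\delta$. Since $|X_t|\le t$, we have $\mu\ge|\delta|>0$. Hence $X_t/t\to\kappa_i\delta$ with $\kappa_i=1/\mu$. ∎

## 4. Proof of Theorem B

### Positive speed

Let $g$ be the Green function of the $p_i$-walk on $G_i$, with $g(x,x)=0$ for $x\notin G_i$. Every step counted by $N_n$ starts at one of $S_0,\dots,S_n$. So (N1), (3) and Fatou's lemma give
$$\mu\le\sup_{k\ge0}\mathbb E\,g(S_k,S_k). \tag{4}$$

Take $i=1$. The graph $S[k,\infty)\subset G_1$ contains a ray from $S_k$. By (N1) and (N2),
$$\mathbb E\,g(S_k,S_k)\le\frac1\varepsilon\sum_{n\ge k}\mathbb Ee^{-\lambda_1\cdot(S_n-S_k)}=\frac1{\varepsilon(1-\rho_1)}.$$
This proves (a).

### Zero speed

Let $1\le i\le\infty$. Each visit of $X$ to $0$ is followed by a step counted by $N_\sigma$. For each cut time $n\ge1$, the edge $\{S_{n-1},S_n\}$ separates $0$ from infinity in $G_i$ and has resistance at least $e^{-\lambda\cdot S_n}$. By (3), (N1) and (N3),
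$$\mu\ge\mathbb E[\pi(0)R(0);K]\ge\varepsilon\sum_{n\ge1}\mathbb E\big[e^{-\lambda\cdot S_n};\ 0\text{ and }n\text{ are cut times}\big]. \tag{5}$$

The weights $w(v)=p_0(v)e^{-\lambda\cdot v}$ have total mass $\rho_i$. We claim:

> There is a probability vector $q\le w$ on $U$ whose mean $\delta_q$ is not of the form $-s\delta$ with $s\ge0$.

If $\rho_i>1$, all probability vectors close to $w/\rho_i$ satisfy $q\le w$. Their means fill an open subset of $\mathbb R^d$. Since $d\ge2$, one of these means lies off the line $\mathbb R\delta$.

If $\rho_i=1$ and $\lambda\ne\lambda_0$, take $q=w$, and suppose that $\delta_q=-s\delta$ with $s\ge0$. Since $w(v)w(-v)=p_0(v)p_0(-v)$,
$$1=\sum_{j=1}^d\big(w(e_j)+w(-e_j)\big)=\sum_{j=1}^d\sqrt{s^2\delta_j^2+4p_0(e_j)p_0(-e_j)}.$$
The right side is strictly increasing in $s$ and equals $1$ at $s=1$. So $s=1$, which gives $w(v)=p_0(-v)$ and hence $\lambda=\lambda_0$. This contradiction proves the claim.

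Put $u=\delta/|\delta|+\delta_q/|\delta_q|$. Then $u\cdot\delta>0$ and $u\cdot\delta_q>0$. Let $\mathbb Q$ be the law of the two-sided walk with step law $q$, and let
$$B_n=\{u\cdot S_n>0,\ \text{ and }\ 0<u\cdot S_k<u\cdot S_n\text{ for }0<k<n\}.$$
The steps before time $0$, between times $0$ and $n$, and after time $n$ are independent. With $\gamma_u$ computed under $\mathbb P$, this gives
$$\begin{aligned}
\mathbb E\big[e^{-\lambda\cdot S_n};\ 0,n\text{ are }u\text{-times}\big]
&=\gamma_u^2\,\mathbb E[e^{-\lambda\cdot S_n};B_n]\\
&\ge\gamma_u^2\,\mathbb Q(B_n)\\
&\ge\gamma_u^2\,\mathbb Q(0,n\text{ are }u\text{-times}).
\end{aligned}$$
The first inequality holds because each step sequence has weight $\prod_j w(v_j)\ge\prod_j q(v_j)$.

By Lemma 1, with positive $\mathbb Q$-probability both $0$ and infinitely many $n\ge1$ are $u$-times. The last probabilities therefore have infinite sum. By (5), $\mu=\infty$, so $\kappa_i=0$. ∎

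## 5. The counterexample: proof of Theorem C

The proof of [5, Lemma 4.2] bounds an effective resistance in $G_i$ by the resistance along a segment of $S$. For $i\ge2$, that segment need not lie in $G_i$. We exploit this by letting $S$ draw a ladder, which a weakly biased $X^1$ then turns into a dead end.

Take $d=2$, $a=0.97$, $b=0.01$ and $s=1/2000$. Use the following step laws.

| | $e_1$ | $-e_1$ | each of $\pm e_2$ |
|---|---|---|---|
| $p_0$ | $a$ | $b$ | $b$ |
| $p_1$ | $1/2$ | $1/(2\cosh s)$ | $(1-1/\cosh s)/4$ |
| $p_i$, $i\ge2$ | $96/99$ | $1/99$ | $1/99$ |

The vectors $\delta$ and $\lambda_i$ are all positive multiples of $e_1$, so the standing assumptions hold. We have $\beta_2=96$ and $\alpha_2=a/b=97$. We show that $\mu=\infty$ in (3) for $i=2$. Below, $c$ denotes positive constants independent of $n$.

### Step 1: $S$ draws a ladder

The ladder $\{0,\dots,n\}\times\{0,1\}$ has a lower and an upper horizontal rail. A *sweep of width $h\ge1$* consists of:

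1. $h$ steps right;
2. $h$ steps left, with one step to the other rail inserted in any of the $h+1$ possible places;
3. $h$ steps right.

A sweep advances by $h$ and crosses every edge of both rails over that stretch. The sweeps of width $h$ from a given vertex have total probability $(h+1)b(a^2b)^h$.

The width of a sweep is the length of its initial run of right steps. Hence a path begins with at most one chain of consecutive sweeps of total width $n$. Let $m_n$ be the total probability of these chains. For $z>0$,
$$\sum_{n\ge1}m_nz^n=\sum_{k\ge1}\Phi(z)^k,\qquad\text{where}\quad \Phi(z)=b\sum_{h\ge1}(h+1)(a^2bz)^h. \tag{6}$$

Let $F_n$ be the event that $S_k\cdot e_1<0$ for all $k<0$, and that from time $0$ the walk $S$ does the following:

* it steps to $(0,1)$ and performs a chain of sweeps of total width $n$;
* it crosses the rung $\{(n,0),(n,1)\}$ once or twice, so as to end at $(n,1)$;
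* it steps to $(n+1,1)$, and afterwards keeps its first coordinate above $n+1$.

By Lemma 1, $\mathbb P(F_n)\ge c\,m_n$. Also $F_n\subset K$.

On $F_n$, the boundary of the ladder is a cycle in $G_1$ through $0$. A cycle cannot use the separating edge $\{S_{\sigma-1},S_\sigma\}$. So both rails lie in $S[0,\sigma]$.

### Step 2: $X^1$ makes a dead end

Let $E_n\subset F_n$ be the event that, in addition, $X^1$ does the following:

* it goes from $(0,0)$ to $(n,0)$ and back, using only the lower rail;
* it steps to $(0,1)$ and goes to $(n,1)$, using only the upper rail;
* it steps to $(n+1,1)$ and never returns to $(n,1)$.

Each available horizontal step has probability at least $1/(2\cosh s)$. Let $f(j)$ be the sum of $(2\cosh s)^{-\text{length}}$ over nearest-neighbour paths in $\{0,\dots,n\}$ that start at $j$ and stop on first reaching $n$. Then $f\le1$ and $f(n)=1$. With $f(-1)=0$,
$$f(j-1)+f(j+1)=2\cosh(s)\,f(j)\qquad(0\le j<n).$$
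So each of the three rail crossings has probability at least
$$f(0)=\frac{\sinh s}{\sinh((n+1)s)}\ge(1-e^{-2s})e^{-sn}.$$

The probability of the final escape is positive by transience. It depends only on the part of $G_1$ from $(n+1,1)$ onwards, translated to the origin. Given $F_n$, the law of that part does not depend on $n$. Therefore
$$\mathbb P(E_n)\ge c\,m_ne^{-3sn}.$$

On $E_n$, the lower rail is a dead end of $G_2$, of length exactly $n$ and attached at $0$. In particular, the events $E_n$ are disjoint.

### Step 3: $X^2$ is trapped

On $E_n$, gambler's ruin shows that $X^2$ reaches $x=(n,0)$ with probability at least $\frac{96}{97}\cdot\frac{95}{96}$. The first edge of the dead end separates $x$ from infinity. The last edge has $96^{n-1}$ times the conductance of the first. So (N1) and (N3) give $g(x,x)\ge96^{n-1}$.

Every step from $x$ is counted by $N_\sigma$. Hence
$$\mu\ge\sum_{n\ge1}\mathbb E[N_\sigma;E_n]\ge c\sum_{n\ge1}m_nz^n,\qquad z=96e^{-3s}.$$
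Now $a^2bz=0.903264\,e^{-0.0015}>0.901$. Using $\sum_{h\ge1}(h+1)y^h=(1-y)^{-2}-1$, we get
$$\Phi(z)>0.01\,(0.099^{-2}-1)>1.$$
By (6), $\mu=\infty$. Thus $\kappa_2=0$. ∎

## 6. Positive speed on later traces: proof of Theorem D

We need a standard tail bound, whose proof we include.

**Lemma 3.** There is $\eta>0$, depending only on $p_0$, with $\mathbb Ee^{\eta\sigma}<\infty$.

*Proof.* Put $H_n=S_n\cdot e_1$. Call $n$ a record if $H_n>H_k$ for all $k<n$. Let $T_1$ be the first positive record. Let $T_{j+1}$ be the first record after $H$ next drops below $H_{T_j}$, with $T_{j+1}=\infty$ if it never drops.

Given $T_j<\infty$ and the past, $T_{j+1}-T_j$ has the law of a fixed variable $D$. Lemma 1 gives $\mathbb P(D<\infty)<1$. The last finite $T_j$ is a cut time, so
$$\mathbb Ee^{\eta\sigma}\le\mathbb Ee^{\eta T_1}\sum_{j\ge0}\mathbb E[e^{\eta D};D<\infty]^j. \tag{7}$$

If $T_1>n$, then $H_n\le H_k$ for some $k\le0$. For the walk restarted at a record, $n<D<\infty$ forces either $H_k<0$ for some $k\ge\delta_1n/2$, or $H_n\le\delta_1n/2$. By Hoeffding's inequality, these events have probability exponentially small in $n$. Dominated convergence now shows that the right side of (7) is finite for small $\eta$. ∎

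Write $\lambda=\lambda_i$ and assume $\rho_i<1$. Fix $k\ge0$ and put $x=S_k$. Let $k-\Delta$ be the last cut time not exceeding $k$, and set
$$Y=\sum_{n\ge k}e^{-\lambda\cdot(S_n-x)}.$$
The law of $(\Delta,Y)$ does not depend on $k$. Since $\mathbb P(\Delta\ge n)=\mathbb P(\sigma>n)$, we have $\mathbb Ee^{\eta\Delta}<\infty$. Choose $r>1$ with $\mathbb Ee^{-r\lambda\cdot S_1}<1$. Minkowski's inequality then gives $Y\in L^r$.

Define
$$W_j=\inf_\Gamma\sum_{y\in\Gamma}e^{-\lambda\cdot(y-x)},$$
where $\Gamma$ ranges over rays from $x$ in $G_j$. Set $W_j=0$ if $x\notin G_j$. By (4), (N1) and (N2), it suffices to bound $\mathbb EW_i$ uniformly in $k$.

A ray from $x$ uses only vertices $S_n$ with $n\ge k-\Delta$, since it cannot cross a separating edge backwards. The vertices with $n\ge k$ contribute at most $Y$. At most $\Delta$ vertices remain, all within distance $\Delta$ of $x$.

**Case (i).** We have $W_i\le Y+\Delta e^{|\lambda|\Delta}$, which is integrable when $|\lambda|<\eta$.

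**Case (ii).** Let $1\le j<i$ and $x,y\in G_j$. Let $h_j(x,y)$ be the probability that the $p_j$-walk on $G_j$ from $x$ visits $y$. Apply (N1) and (N2) in that network, and use $\sum_l t_l^{s_j}\le(\sum_l t_l)^{s_j}$ for $t_l\ge0$. This gives
$$h_j(x,y)\le g(x,y)\le\pi(y)R(x)\le C\big(e^{\lambda\cdot(y-x)}W_j\big)^{s_j},$$
where $C\ge1$ depends only on $p_1,\dots,p_{i-1}$. Since $h_j\le h_j^{1/s_j}$,
$$e^{-\lambda\cdot(y-x)}h_j(x,y)\le CW_j. \tag{8}$$

If $X^j$ visits $x$, its trace after the first visit contains a ray from $x$ in $G_{j+1}$. Apply the strong Markov property and (8) to each of the at most $\Delta$ remaining vertices. We obtain
$$\mathbb E[W_{j+1}\mid S,G_j]\le Y+C\Delta W_j.$$
Since $W_1\le Y$, induction gives
$$\mathbb E[W_i\mid S]\le(1+C\Delta)^{i-1}Y.$$
By Hölder's inequality, the right side has finite mean, and this mean does not depend on $k$. ∎
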